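\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bloc}{\mathfrak{b}_{\mathrm{Loc}}}
\newcommand{\addN}{\mathrm{add}(\mathcal{N})}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\sm}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The dichotomy for Rothberger gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the Rothberger number $\bb(\I)$ of a fragmented ideal $\I$ is either $\aleph_1$ or at least $\addN$, and we find the combinatorial property that separates the two cases. Hru\v s\'ak conjectured that this property is gradual fragmentation. We show that his conjecture is true for non-pathological submeasures and false in general. We also give an $F_\sigma$ ideal with $\bb(\I)=\addN$. Finally, we prove that the dichotomy holds for all analytic ideals in every proper forcing extension of a model of CH and in every set-generic extension of $L$.
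\end{abstract}

\section{Introduction}

By a classical theorem of Rothberger~\cite{Ro}, the bounding number $\bb$ is the least $\kappa$ for which $\mathcal P(\omega)/\mathrm{Fin}$ has an $(\omega,\kappa)$-gap. Todor\v cevi\'c~\cite{To} showed that the gaps of this algebra reappear in the quotient by any $F_\sigma$ ideal or analytic P-ideal. Such a quotient may have smaller gaps as well. To measure this, Brendle and Mej\'ia~\cite{BM} introduced the \emph{Rothberger number} $\bb(\I)$, the least $\kappa$ for which $\mathcal P(\omega)/\I$ has an $(\omega,\kappa)$-gap.

They studied the \emph{fragmented} ideals of Hru\v s\'ak, Rojas-Rebolledo and Zapletal~\cite{HRZ}, which consist of the sets on which a given sequence of finite submeasures is bounded. They proved that $\bb(\I)\ge\addN$ if $\I$ is \emph{gradually} fragmented, and that $\bb(\I)=\aleph_1$ if it is not, provided the submeasures are measures or depend only on cardinality. Hru\v s\'ak conjectured that this proviso is unnecessary \cite[Conjecture 7.1]{BM}. More generally, \cite[Problem 7.2]{BM} asks whether
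\begin{equation}\label{dich}
\bb(\I)=\aleph_1\quad\text{or}\quad\bb(\I)\ge\addN
\end{equation}
holds for all fragmented, all $F_\sigma$, or all analytic ideals, and asks for a combinatorial description of the two cases. Filip\'ow and Kwela~\cite{FK} have since computed the Rothberger numbers of several other Borel ideals, but as far as we know these problems have remained open.

We settle them for fragmented ideals. Roughly, an ideal is gradually fragmented if many small sets have a small union. We call it \emph{absorbing} if one small set covers each of them up to an error of fixed size (Definition~\ref{absorbing}). Our main results are the following.

\begin{thm}
Let $\I$ be a fragmented ideal. If $\I$ is absorbing, then $\bb(\I)\ge\addN$. Otherwise $\bb(\I)=\aleph_1$ (Theorem~\ref{fragdich}).
\end{thm}

\begin{thm}
\begin{enumerate}[(i)]
\item If $\I$ is given by non-pathological submeasures and is not gradually fragmented, then $\bb(\I)=\aleph_1$ (Theorem~\ref{nonpath}).
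\item There is a tall absorbing ideal that is not gradually fragmented. Hence Hru\v s\'ak's conjecture fails whenever $\addN>\aleph_1$ (Theorem~\ref{counter}).
\end{enumerate}
\end{thm}

\begin{thm}
There is an $F_\sigma$ ideal with $\bb(\I)=\addN$. Moreover, $\addN$ is the least Rothberger number of a gradually fragmented ideal, although each single absorbing ideal satisfies $\bb(\I)>\addN$ in some ccc extension (Theorem~\ref{addthm}).
\end{thm}

\begin{thm}
Let $\I$ be an analytic ideal with $\bb(\I)>\aleph_1$.
\begin{enumerate}[(i)]
\item No $(\omega,\kappa)$-gap with $\kappa<\addN$ can be destroyed by proper forcing.
\item If the universe is a proper forcing extension of a model of $\mathrm{CH}$, or a set-generic extension of $L$, then $\bb(\I)\ge\addN$.
\end{enumerate}
\end{thm}

Theorem B(i) contains Theorem A of~\cite{BM}, and Theorem C answers \cite[Question 7.3]{BM}. Theorem D is a case of a result about arbitrary analytic quasi-orders (Theorem~\ref{orders}). It shows that the usual forcing constructions cannot produce a counterexample to~\eqref{dich}. We have not been able to remove the hypothesis on the universe, so \eqref{dich} for all $F_\sigma$ ideals remains open in ZFC.

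Section~\ref{prelim} fixes notation. Theorems A, B, C and D are proved in Sections~\ref{secA}, \ref{secB}, \ref{secC} and~\ref{secD}, respectively. Section~\ref{secQ} lists open questions.

\section{Preliminaries}\label{prelim}

Ideals are on countably infinite sets, are proper, and contain the finite sets. Families $\mathcal A,\mathcal B$ are \emph{$\I$-orthogonal} if $A\cap B\in\I$ for all $A\in\mathcal A$ and $B\in\mathcal B$. A set $C$ \emph{separates} them if $A\cap C\in\I$ and $B\sm C\in\I$ for all such $A,B$. An orthogonal pair that cannot be separated is a \emph{gap}. Thus $\bb(\I)$ is the least $|\mathcal B|$ in a gap with $\mathcal A$ countable, and we put $\bb(\I)=\infty$ if there is none. One may assume that $\mathcal A=\{A_n: n<\omega\}$ is a partition. We always have $\bb(\I)\geq\aleph_1$, and $\bb(\I)\le\bb$ if $\I$ is $F_\sigma$. See \cite[Lemma 2.2 and Remark 2.4]{BM}.

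Let $\langle a_i\rangle_{i<\omega}$ be a partition into non-empty finite sets, let $\varphi_i$ be a real-valued submeasure on $a_i$, and put $\bar\varphi(x)=\sup_i\varphi_i(x\cap a_i)$. The ideal
\[\I\langle a_i,\varphi_i\rangle=\{x:\bar\varphi(x)<\infty\}\]
is called \emph{fragmented}. A set $x\subseteq a_i$ is \emph{$k$-small} if $\varphi_i(x)\le k$. The ideal is \emph{gradually fragmented} if for each $k$ there is $m$ such that, for every $l$ and almost all $i$, any union of $l$ many $k$-small subsets of $a_i$ is $m$-small. Here ``almost all'' means all but finitely many. This property does not depend on the representation \cite[Theorem 2.4]{HRZ}.

Let $b$ be a sequence of non-empty countable sets and let $h\in\omega^\omega$ tend to infinity. A \emph{slalom of width $h$} is a sequence of sets $\psi(i)\subseteq b(i)$ with $|\psi(i)|\le h(i)$. It \emph{captures} $f$ if $f(i)\in\psi(i)$ for almost all $i$. Let $\bloc(b,h)$ be the least size of a subset of $\prod_ib(i)$ that is not captured by a single such slalom, or $\infty$ if there is none. By Bartoszy\'nski's theorem \cite[Theorem 2.3.9]{BJ}, $\bloc(\omega,h)=\addN$, so $\bloc(b,h)\ge\addN$ for all $b$. We also use $\addN\le\min\{\bb,\mathrm{cov}(\mathcal M)\}$. For descriptive set theory we refer to~\cite{Ke}.

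\section{The dichotomy for fragmented ideals}\label{secA}

Throughout this section $\I=\I\langle a_i,\varphi_i\rangle$.

\begin{definition}\label{absorbing}
Let $m,l<\omega$ and $s\in\omega^l$. An index $i$ is \emph{$(m,s)$-absorbing} if the following holds. Whenever $u_0,\dots,u_{l-1}\subseteq a_i$ are pairwise disjoint and $x_0,\dots,x_{l-1}\subseteq\bigcup_nu_n$ satisfy $\varphi_i(x_j\cap u_n)\le n$ for all $j,n<l$, there is $c\subseteq a_i$ with
\[\varphi_i(c\cap u_n)\le s(n)\quad\text{and}\quad\varphi_i(x_j\sm c)\le m\qquad\text{for all }j,n<l.\]
The ideal $\I$ is \emph{absorbing} if there are $m<\omega$ and $M\in\omega^\omega$ such that, for every $l$, almost all $i$ are $(m,M\res l)$-absorbing.
\end{definition}

A gradually fragmented ideal is absorbing with $m=0$: take $c=\bigcup_jx_j$. The next proof uses independent functions as in \cite[Section 3]{BM} and slaloms as in \cite[Section 4]{BM}.

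\begin{theorem}\label{fragdich}
\begin{enumerate}[(a)]
\item If $\I$ is not absorbing, then $\bb(\I)=\aleph_1$.
\item If $\I$ is absorbing, then there is a non-decreasing $h$ tending to infinity such that $\bb(\I)\ge\min\{\bb,\bloc(b,h)\}\ge\addN$, where $b(i)=\mathcal P(a_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Call $(m,s)$ \emph{bad} if infinitely many $i$ are not $(m,s)$-absorbing. By assumption, for all $m$ and $M$ there is $l\ge1$ such that $(m,M\res l)$ is bad. Choose pairwise disjoint infinite sets $W_{m,s}$, one for each bad pair, consisting of indices that are not $(m,s)$-absorbing. For $i\in W_{m,s}$, fix sets $u^i_n,x^i_j$ $(n,j<|s|)$ witnessing this.

For each bad pair take independent functions $f_\alpha^{m,s}:W_{m,s}\to|s|$, $\alpha<\omega_1$. So for distinct $\alpha_0,\dots,\alpha_{|s|-1}$ there is $i$ with $f^{m,s}_{\alpha_j}(i)=j$ for all $j<|s|$. Let $A_n$ be the union of all the sets $u^i_n$, and let
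\[B_\alpha=\bigcup\{x^i_j:(m,s)\text{ bad},\ i\in W_{m,s},\ j=f^{m,s}_\alpha(i)\}.\]
Then $\bar\varphi(B_\alpha\cap A_n)\le n$, so the two families are orthogonal.

Suppose $C$ separates them. Put $M(n)=\lceil\bar\varphi(C\cap A_n)\rceil$, and fix $m$ such that $\bar\varphi(B_\alpha\sm C)\le m$ for infinitely many $\alpha$. Choose $l$ with $(m,M\res l)$ bad, and choose $l$ such ordinals $\alpha_j$. There is $i\in W_{m,M\res l}$ with $B_{\alpha_j}\cap a_i=x^i_j$ for all $j<l$. Now $c=C\cap a_i$ contradicts the choice of the $u^i_n$ and $x^i_j$.

(b) Fix $m$ and $M$ as in the definition. Let $h(i)$ be the largest $l\le i$ such that every index $\ge i$ is $(m,M\res l)$-absorbing. Then $h$ is non-decreasing and tends to infinity.

Let $\mathcal B$ be orthogonal to a partition $\{A_n:n<\omega\}$, with $|\mathcal B|<\min\{\bb,\bloc(b,h)\}$. Choose a strictly increasing $d$ that eventually dominates each function $n\mapsto\bar\varphi(B\cap A_n)$. After removing finitely many sets $B\cap A_n\in\I$ from each $B$, we may assume $\bar\varphi(B\cap A_n)\le d(n)$ for all $n$. Take a slalom $\psi$ of width $h$ that captures each $\langle B\cap a_i\rangle_{i<\omega}$. We may assume that $\varphi_i(x\cap A_n)\le d(n)$ for all $x\in\psi(i)$ and all $n$.

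Fix $i$ and put $l=h(i)$. Let $u_{d(n)}=A_n\cap a_i$ whenever $d(n)<l$, let the other $u_k$ be empty, and put $u=\bigcup_{k<l}u_k$. Apply absorption to the sets $x\cap u$ for $x\in\psi(i)$, adding empty sets if necessary, to obtain $c$. Define $C\cap a_i=c\cup(a_i\sm u)$.

If $h(i)>d(n)$, then $\varphi_i(C\cap A_n\cap a_i)\le M(d(n))$. Hence $C\cap A_n\in\I$. If $B\cap a_i\in\psi(i)$, then $\varphi_i((B\sm C)\cap a_i)\le m$. Hence $B\sm C\in\I$.
\end{proof}

\begin{remark}\label{absolute}
Being absorbing is a $\Sigma^1_1$ property of $\langle a_i,\varphi_i\rangle_{i<\omega}$, so it is absolute. In an extension with $\addN>\aleph_1$ it is equivalent to $\bb(\I)>\aleph_1$. Therefore it depends only on the ideal.
\end{remark}

\section{Absorption and gradual fragmentation}\label{secB}

Call the submeasures $\varphi_i$ \emph{non-pathological} if there is a constant $\Lambda$ such that, for all $i$ and $y\subseteq a_i$, some measure $\mu\le\varphi_i$ satisfies $\varphi_i(y)\le\Lambda\mu(y)$. This covers suprema of measures. It also covers submeasures that depend only on cardinality, with $\Lambda=2$ and $\mu(x)=\varphi_i(y)|x\cap y|/(2|y|)$. Indeed, if $\varnothing\ne x\subseteq y$, then $y$ is a union of at most $2|y|/|x|$ sets of size $|x|$.

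\begin{theorem}\label{nonpath}
An absorbing ideal given by non-pathological submeasures is gradually fragmented.
\end{theorem}

\begin{proof}
Fix witnesses $m\ge1$ and $M$. Taking $u_K=a_i$ in Definition~\ref{absorbing} gives the following.
\begin{quote}
$(*)$ For all $K,l$ and almost all $i$, any $l$ many $K$-small subsets of $a_i$ become $m$-small after the removal of a single $M(K)$-small set.
\end{quote}
Put $K_1=\max\{m,M(2m)\}$ and $K_2=M(K_1)$. We claim that for $p\ge6$ and almost all $i$, every union $y$ of $N=2^p$ many $m$-small subsets of $a_i$ satisfies
\[\varphi_i(y)\le\Lambda(256m+4K_2).\]
This suffices, because the bound is independent of $p$ and $(*)$ reduces unions of $k$-small sets to unions of $m$-small sets at the cost $M(k)$.

Let $\mu\le\varphi_i$ be a measure and $t=\mu(y)$. Put $z_1=y$. For $1\le j\le N$, let $x_j$ be an $m$-small subset of $z_j$ of maximal measure, and put $z_{j+1}=z_j\sm x_j$. The numbers $\mu(x_j)$ are non-increasing, so $\mu(x_j)\le t/j$. Since $z_{N+1}$ is a union of $N$ many $m$-small sets, $\mu(x_j)\ge\mu(z_{N+1})/N$. Hence $\sum_j\mu(x_j)\ge t/2$.

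For $6\le s<p$ let $w_s=\bigcup\{x_j:2^s<j\le2^{s+1}\}$. Group these $2^s$ sets in pairs and apply $(*)$ with $K=2m$. This removes a $K_1$-small set and halves the number of $m$-small sets. After $s$ repetitions, $w_s$ is written as a union of $s+1$ many $K_1$-small sets.

Apply $(*)$ with $K=K_1$ to all these sets, for all $s$ at once. We obtain a $K_2$-small set $c$ such that each $w_s\sm c$ is a union of $s+1$ many $m$-small subsets of $z_{2^s+1}$. Each of these has measure at most $\mu(x_{2^s+1})\le t2^{-s}$. Therefore
\[\frac t2\le64m+K_2+t\sum_{s\ge6}(s+1)2^{-s}=64m+K_2+\frac t4,\]
which proves the claim.
\end{proof}

We turn to the counterexample. The idea is to add the absorbing sets freely and then to show that this does not make all unions small. To do so inside a finite set we need the following digraphs. Their existence is due to Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite[Theorem 4.4]{AH}; we include a short construction.

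\begin{lemma}\label{digraph}
For all $k,L\ge1$ there is a finite digraph with no directed cycle of length at most $k$ (in particular, no loop) in which, for any vertices $u_0,\dots,u_{L-1}$, some vertex $v$ satisfies $v\to u_j$ for all $j$.
\end{lemma}

\begin{proof}
The vertices are the colourings $v$ of the tree $L^{\le k}$, with $|L^{\le k}|$ available colours, in which the colour of the root occurs nowhere else. Put $v\to u$ if there is $j<L$ such that $u(s)=v(j\cat s)$ for all $s\in L^{<k}$. Given the $u_j$, define $v(j\cat s)=u_j(s)$ and give the root an unused colour. If a path of length $1\le p\le k$ leads from $v$ to $u$, then $u(\varnothing)=v(s)$ for some $s\in L^p$, so $u\ne v$.
\end{proof}

Fix $l\ge1$ and take such a digraph with $k=l$ and $L=l^3$. We define a finite set of \emph{generators}, each with a \emph{rank} less than $l$ and a \emph{location}, which is a vertex.
\begin{itemize}
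\item The generators of rank $0$ are the \emph{keys} $(v,j)$, where $v$ is a vertex and $j<l$.
\item The generators of rank $n\ge1$ are the \emph{decoders} $(n,v,F)$. Here $F$ assigns to each $j<l$ a set $F(j)$ of at most $n$ generators of rank less than $n$, all located at out-neighbours of $v$.
\end{itemize}
In both cases the location is $v$. A generator of rank $n$ has \emph{weight} $n+1$, and the weight of a set is the sum of the weights of its elements. We say that the pair $(n,v,F)$, $(v,j)$ \emph{produces} the elements of $F(j)$. A set of generators is \emph{closed} if it contains everything produced by pairs of its elements.

\begin{lemma}\label{hydra}
For every $t\ge1$ there is $N$ such that, for all $l>N$, the closure of any set of weight at most $t$ has at most $N$ elements.
\end{lemma}

\begin{proof}
Order $\omega^t$ lexicographically, with the last coordinate most significant, and write $\|e\|$ for the sum of the coordinates of $e$. Consider the finite decreasing sequences $e_0>e_1>\cdots$ with
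\[\|e_0\|\le t\quad\text{and}\quad\|e_{j+1}\|\le\|e_j\|+t\|e_j\|^2.\]
They form a finitely branching tree with no infinite branch. By K\H onig's lemma, there is $N\ge t$ that bounds $\sum_j\|e_j\|$ for all of them.

Suppose that $l>N$ and that $S$ has weight at most $t$ but a closure of size greater than $N$. Adding produced elements one at a time, we get $S'\supseteq S$ with $|S'|=N+1$, and a producing pair in $S'$ for each element of $S'\sm S$. All ranks in $S'$ are less than $t$. The at most $l$ locations of elements of $S'$ span no cycle. List them as $v_0,\dots,v_{p-1}$ so that all edges go forward.

Let $E_j$ consist of the elements of $S'$ that are located in $\{v_j,\dots,v_{p-1}\}$ and either belong to $S$ or were produced at a location before $v_j$. Then $E_0=S$, and $E_j$ contains all elements of $S'$ located at $v_j$. To get $E_{j+1}$ we remove these elements and add at most $t|E_j|^2$ new ones, each of smaller rank than some removed element. So the vectors counting the elements of $E_j$ by rank form a sequence as above. This gives $|S'|\le\sum_j|E_j|\le N$, a contradiction.
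\end{proof}

\begin{theorem}\label{counter}
There is a tall fragmented ideal that is absorbing and not gradually fragmented.
\end{theorem}

\begin{proof}
For $l\ge1$, let $a_l$ be the set of all closed sets of generators that omit at least one key. For a generator $g$ put $X_g=\{S\in a_l:g\notin S\}$. For $x\subseteq a_l$, let $\varphi_l(x)$ be the least weight of a set $S$ of generators with $x\subseteq\bigcup_{g\in S}X_g$. This is a submeasure, and singletons have submeasure $1$. So $\I=\I\langle a_l,\varphi_l\rangle$, on the disjoint union of the $a_l$, is tall.

Given $t$, take $N$ from Lemma~\ref{hydra}. For $l>N$ choose distinct keys $g_0,\dots,g_N$. Each $X_{g_j}$ is $1$-small. If $S$ has weight at most $t$, then its closure omits some $g_j$. The closure is therefore a point of $X_{g_j}$ that lies in no $X_g$ with $g\in S$. Hence $\varphi_l(\bigcup_{j\le N}X_{g_j})>t$ for all $l>N$. So $\I$ is proper and not gradually fragmented.

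Put $M(n)=n+1$. We show that $l$ is $(1,M\res l)$-absorbing; padding with empty sets then gives the same for shorter initial segments of $M$. Let $u_n,x_j$ be as in Definition~\ref{absorbing}. Choose sets $S_{j,n}$ of weight at most $n$ with $x_j\cap u_n\subseteq\bigcup_{g\in S_{j,n}}X_g$. Each $S_{j,n}$ has at most $n$ elements, all of rank less than $n$. In particular $x_j\cap u_0=\varnothing$.

At most $l^3$ locations occur in these sets, so some vertex $v$ has an edge to all of them. For $1\le n<l$ let $g_n$ be the decoder $(n,v,\langle S_{j,n}\rangle_{j<l})$. A closed set that omits an element of $S_{j,n}$ must omit $g_n$ or $(v,j)$. Thus
\[x_j\cap u_n\subseteq X_{g_n}\cup X_{(v,j)}.\]
Put $c=\bigcup_{1\le n<l}(u_n\cap X_{g_n})$. Then $\varphi_l(c\cap u_n)\le n+1$, and $x_j\sm c\subseteq X_{(v,j)}$ is $1$-small.
\end{proof}

\section{Rothberger numbers and the additivity of measure}\label{secC}

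Let $c\in\omega^\omega$ tend to infinity, with $c\ge2$, and let the $a_i$ be pairwise disjoint countable sets. Put
\[\I_c=\Big\{x\subseteq\bigcup_ia_i:\exists k\,\forall i\ |x\cap a_i|\le c(i)^k\Big\}.\]
This is an $F_\sigma$ ideal when it is proper. If the $a_i$ are finite, it is gradually fragmented \cite[Example 2.7(2)]{BM}.

\begin{lemma}\label{upper}
Suppose that for each $K$ we have $c(i)^K\le h(i)$ for almost all $i$. Let $a_i$ be the disjoint union of sets $R_{i,n,e}$ of size $c(i)^n$, for $n\le i$ and $e\in b(i)$. Then $\bb(\I_c)\le\bloc(b,h)$.
\end{lemma}

\begin{proof}
Put $A_n=\bigcup_{i,e}R_{i,n,e}$, and $B_f=\bigcup_{n\le i<\omega}R_{i,n,f(i)}$ for $f\in\prod_ib(i)$. These sets are orthogonal. Suppose $C$ separates the $A_n$ from $\{B_f:f\in\mathcal F\}$. Choose $M$ with $|C\cap A_n\cap a_i|\le c(i)^{M(n)}$ for all $n,i$. Choose $n(i)\le i$ tending to infinity so slowly that $c(i)^{M(n(i))}\le h(i)$ for almost all $i$. Up to a finite modification,
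\[\psi(i)=\{e\in b(i):C\cap R_{i,n(i),e}\ne\varnothing\}\]
is a slalom of width $h$. For $f\in\mathcal F$ there is $m$ with $|(B_f\sm C)\cap a_i|\le c(i)^m$ for all $i$. Then $f(i)\in\psi(i)$ whenever $n(i)>m$. So $\psi$ captures $\mathcal F$.
\end{proof}

Part (b) below uses the reduction to bounded functions from Pawlikowski's work on transitive additivity~\cite{Pa}.

\begin{theorem}\label{addthm}
\begin{enumerate}[(a)]
\item If all $a_i$ are infinite and $c(i)=i+2$, then $\bb(\I_c)=\addN$.
\item $\addN=\min\{\bb(\I):\I\text{ is gradually fragmented}\}$.
\item For each absorbing ideal $\I$, some ccc poset forces $\addN<\bb(\I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Lemma~\ref{upper} with $b(i)=\omega$ and $h(i)=2^i$ gives $\bb(\I_c)\le\addN$. Conversely, let $\mathcal B$ be orthogonal to a partition $\{A_n:n<\omega\}$, with $|\mathcal B|<\addN$. As in Theorem~\ref{fragdich}(b), we may assume that for some $d$, all $B\in\mathcal B$ satisfy $|B\cap A_n\cap a_i|\le c(i)^{d(n)}$ for all $n,i$.

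The function $(i,n)\mapsto c(i)^{n+1}$ tends to infinity on $\omega\times\omega$. So there are families $\psi(i,n)$, each consisting of at most $c(i)^{n+1}$ subsets of $A_n\cap a_i$ of size at most $c(i)^{d(n)}$, such that each $B\in\mathcal B$ satisfies $B\cap A_n\cap a_i\in\psi(i,n)$ for almost all pairs. Let $C$ be the union of all members of all $\psi(i,n)$. Then $B\sm C$ is finite and $|C\cap A_n\cap a_i|\le c(i)^{n+1+d(n)}$.

(b) By Theorem~\ref{fragdich}, we only need one such ideal with $\bb(\I)\le\addN$. If $\addN=\bb$, any will do. Otherwise a witness for $\bloc(\omega,h)=\addN$, with $h(i)=2^i$, is eventually dominated by a single function. So $\bloc(b,h)=\addN$ for some sequence $b$ of finite sets, and Lemma~\ref{upper} applies with $c(i)=i+2$.

(c) Take $b,h$ from Theorem~\ref{fragdich}(b), and let $\I_c$ be as in Lemma~\ref{upper}, with $c(i)=\max\{2,\lfloor\log_2(h(i)+1)\rfloor\}$. By \cite[Theorem 6.2]{BM}, for any proper ideal $\I_c$ with finite $a_i$, some ccc poset forces $\addN=\aleph_1$ and $\bb(\I_c)=\bb=\aleph_2$. In that extension $\bb(\I)\ge\min\{\bb,\bloc(b,h)\}\ge\aleph_2$.
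\end{proof}

\section{Analytic ideals}\label{secD}

Fix an analytic quasi-order $\preceq$ on $\omega^\omega$; ``bounded'' refers to this order. Choose a closed set $E$ such that $x\preceq y$ iff $(x,y,w)\in E$ for some $w$, and call such a $w$ a \emph{witness}. By letting witnesses code finite chains, we may assume that there is a continuous map $\Gamma$ with the following property: if $w$ witnesses $x\preceq y$ and $w'$ witnesses $y\preceq z$, then $\Gamma(y,w,w')$ witnesses $x\preceq z$.

Call $\preceq$ \emph{tame} if for every perfect $P\subseteq2^\omega$ and continuous $f:P\to\omega^\omega$ there are $q$, a perfect $Q\subseteq P$ and a continuous $v:Q\to\omega^\omega$ such that $v(r)$ witnesses $f(r)\preceq q$ for all $r\in Q$. This is a $\Pi^1_2$ property. It holds if all sets of size at most $\aleph_1$ are bounded. Indeed, the analytic set $\{r:f(r)\preceq q\}$ is then uncountable for some $q$, and a Jankov--von Neumann choice of witnesses is continuous on a perfect subset of it.

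We shall show that, in a tame order, fewer than $\addN$ sufficiently generic points are covered by countably many bounded sets. Fix a continuous $\pi:\omega^\omega\to\omega^\omega$.

\subsection{Certificates}

Let $D_k=\{\sigma\in\omega^k:\sigma(i)<i+2\text{ for all }i<k\}$. A \emph{$k$-guess} is a tuple $(u,(w_\sigma)_{\sigma\in D_k})$ of elements of $\omega^k$. It should be read as a guess at a common bound and at witnesses. A $(k+1)$-guess $(u',(w'_\tau))$ \emph{extends} it if $u\subseteq u'$ and $w_\sigma\subseteq w'_{\sigma\cat i}$ for all $\sigma\cat i\in D_{k+1}$.

A \emph{$k$-position} $p$ consists of a $k$-guess and \emph{nodes} $s_\sigma\in\omega^{<\omega}$ of length at least $k$, for $\sigma\in D_k$. Put
\[[p]=\prod_{\sigma\in D_k}[s_\sigma],\qquad[p]^+=\prod_{\sigma\cat i\in D_{k+1}}[s_\sigma].\]
We call finite products of basic open sets \emph{boxes}. A $(k+1)$-position $p'$ \emph{follows} $p$ if its guess extends that of $p$ and $[p']\subseteq[p]^+$. The position $p$ is \emph{legal} if for each $\sigma$ there are $z\supseteq s_\sigma\res k$, $q\supseteq u$ and $w\supseteq w_\sigma$ such that $w$ witnesses $\pi(z)\preceq q$.

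Suppose legal positions $p_0,p_1,\dots$ follow one another. Their guesses converge to a point $q$. Along each branch of $\bigcup_kD_k$ the nodes converge to some $z$ and the $w_\sigma$ to some $w$. Since $E$ is closed, $w$ witnesses $\pi(z)\preceq q$.

\begin{definition}
A \emph{certificate} consists of a dense $G_\delta$ set $G\subseteq\omega^\omega$ and a set $\Sigma$ of legal positions such that:
\begin{enumerate}[(i)]
\item every point of $G$ lies in $[p]$ for some $0$-position $p\in\Sigma$;
\item for each $k$-position $p\in\Sigma$, every tuple in $[p]^+\cap G^{D_{k+1}}$ lies in $[p']$ for some $p'\in\Sigma$ that follows $p$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{cover}
If $(G,\Sigma)$ is a certificate, $X\subseteq G$ and $|X|<\addN$, then $\pi[X]$ is a countable union of bounded sets.
\end{lemma}

\begin{proof}
As $|X|<\bb$, we may assume that $X$ is contained in a compact set $H\subseteq G\cap[p_0]$, where $p_0\in\Sigma$ is a $0$-position. Put $\Sigma_0=\{p_0\}$. By compactness, choose finite sets $\Sigma_{k+1}\subseteq\Sigma$ of $(k+1)$-positions such that, for $p\in\Sigma_k$, every tuple in $[p]^+\cap H^{D_{k+1}}$ lies in $[p']$ for some $p'\in\Sigma_{k+1}$ following $p$. Let $n_0<n_1<\cdots$ be such that $n_k$ bounds the lengths of the nodes in $\Sigma_k$.

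By Bartoszy\'nski's theorem, $X$ is a countable union of non-empty sets $X'$ with
\[|\{z\res n_k:z\in X'\}|\le k+1\quad\text{for all }k.\]
Fix such an $X'$. Choose $z_\varnothing\in X'$. Given $z_\sigma$ with $\sigma\in D_k$, choose $z_{\sigma\cat i}\in X'$ $(i<k+2)$ extending $z_\sigma\res n_k$ so that the $z_{\sigma\cat i}\res n_{k+1}$ list all possible such extensions in $X'$. Recursively we find $p_k\in\Sigma_k$ following one another, with $(z_\sigma)_{\sigma\in D_k}\in[p_k]$. Every point of $X'$ is the limit of the nodes along some branch. So the limit $q$ of the guesses bounds $\pi[X']$.
\end{proof}

\begin{theorem}\label{cert}
If $\preceq$ is tame, then a certificate exists.
\end{theorem}

\subsection{Proof of Theorem~\ref{cert}}

Assume that $\preceq$ is tame. Let $\Y$ be a class of non-empty closed subsets of finite powers of $\omega^\omega$ that contains all boxes. Illegal positions are \emph{lost} with rank $0$. A legal $k$-position $p$ is lost with rank at most $\alpha$ if there is $Y\in\Y$, $Y\subseteq[p]^+$, such that every $(k+1)$-position $p'$ whose guess extends that of $p$ and with $[p']\cap Y\ne\varnothing$ is lost with rank less than $\alpha$. Positions that are not lost are \emph{$\Y$-safe}. Lengthening nodes preserves safety. Hence:
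\begin{quote}
$(\dagger)$ If $p$ is $\Y$-safe and $Y\subseteq[p]^+$ is in $\Y$, then some $\Y$-safe $p'$ following $p$ has $[p']\cap Y\ne\varnothing$. If $Y$ is a box, we can have $[p']\subseteq Y$.
\end{quote}
For $p$ legal and lost, let $Y_p$ be a set $Y$ as above for the least possible rank. For all other $p$, let $Y_p=[p]^+$.

We use two classes $\Y$: the boxes, and the wide sets. A non-empty closed set is \emph{wide} if each of its non-empty relatively open subsets has a somewhere dense projection to every coordinate. For each class we build bounded sets indexed by $r\in2^\omega$, bound perfectly many of them together, and read off a safe position. The result for boxes supplies the bounded sets needed for wide sets.

The bookkeeping is done by a countable tree of \emph{cells}. A cell $c$ of level $k$ has \emph{tags} $t^c_\sigma$ $(\sigma\in D_k)$, which are distinct binary strings of equal length. The root has level $0$ and the empty tag. A cell $c$ of level $k$ has one child $c'$ for each choice of a $k$-guess, called the guess of $c'$, and of tags $t^{c'}_{\sigma\cat i}\supseteq t^c_\sigma$. We say that $r\in2^\omega$ \emph{meets $c$ at $\sigma$} if $t^c_\sigma\subseteq r$. This happens for at most one $\sigma$.

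Enumerate the cells as $c_0,c_1,\dots$, with parents before children. Define $\rho(c)\in2^\omega$ by letting $\rho(c)(j)=1$ iff $c_{j+1}$ is $c$ or an ancestor of $c$. Let $K$ be the closure of the set of all $\rho(c)$. The strings $\rho(c_i)\res j$ for $i\le j$ are distinct, and they are all the strings of length $j$ in the tree of $K$. Exactly one of them splits, namely the one belonging to the parent of $c_{j+1}$. The others continue with $0$. Every cell has infinitely many children, so $K$ is perfect.

\begin{definition}
A \emph{realization at $s\in\omega^{<\omega}$} assigns to each cell $c$ of level $k$ a set $Y_c\in\Y$ and a tuple $(y^c_\sigma)_{\sigma\in D_k}\in Y_c$ such that:
\begin{enumerate}[(i)]
\item $Y_{c_0}=[s]$;
\item for each child $c'$ of $c$ we have $Y_{c'}=Y_{p(c')}$, where $p(c')$ is a position with the same guess as $c'$ and $[p(c')]\cap Y_c\ne\varnothing$.
\end{enumerate}
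It is \emph{bounded} if for every $r\in2^\omega$ there are $q_r$ and $w_r(c)$ such that, whenever $r$ meets $c$ at $\sigma$:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $w_r(c)$ witnesses $\pi(y^c_\sigma)\preceq q_r$;
\item $w_r(c')\to w_r(c)$ as $c'$ runs through the children of $c$ that $r$ meets.
\end{enumerate}
\end{definition}

\begin{lemma}\label{descent}
If there is a bounded realization at $s$, then there is a $\Y$-safe $0$-position $p$ with $[p]\subseteq[s]$.
\end{lemma}

\begin{proof}
Add to $q_r$ and $w_r$ a modulus for the convergence in (iv): numbers $N_r(c,k)$ such that $w_r(c_j)\res k=w_r(c)\res k$ for all children $c_j$ of $c$ met by $r$ with $j\ge N_r(c,k)$. The conditions on $(r,q_r,w_r,N_r)$ are closed. By uniformization we may assume that these data depend continuously on $r$ in a perfect set $P$. By tameness we may also assume that there are $q$ and witnesses $v_r$ for $q_r\preceq q$ that depend continuously on $r\in P$.

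Put $W_r(c)=\Gamma(q_r,w_r(c),v_r)$. If $r\in P$ meets $c$ at $\sigma$, then $W_r(c)$ witnesses $\pi(y^c_\sigma)\preceq q$. Moreover, by continuity, for each $k$ there are a neighbourhood $U$ of $r$ in $P$ and a number $N$ such that
\begin{equation}\label{joint}
W_{r'}(c_j)\res k=W_r(c)\res k
\end{equation}
for all $r'\in U$ and all children $c_j$ of $c$ met by $r'$ with $j\ge N$.

We choose cells $d_k$ of level $k$ and points $r_\sigma\in P$ meeting $d_k$ at $\sigma$. Start with the root and any $r_\varnothing\in P$. Given $d_k$, consider the guess
\[g_k=\big(q\res k,\,(W_{r_\sigma}(d_k)\res k)_{\sigma\in D_k}\big).\]
For each $\sigma$ take $U_\sigma$ as in \eqref{joint} for $r_\sigma$ and $d_k$, and choose distinct points $r_{\sigma\cat i}\in U_\sigma\cap[t^{d_k}_\sigma]$ for $i<k+2$. Let $d_{k+1}$ be the child with guess $g_k$ and tags $r_\tau\res n$ $(\tau\in D_{k+1})$, where $n$ is so large that \eqref{joint} applies. Then $g_{k+1}$ extends $g_k$.

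Put $p_k=p(d_{k+1})$. The tuple assigned to $d_{k+1}$ lies in $[p_k]^+$, so the witnesses $W_{r_{\sigma\cat0}}(d_{k+1})$ show that $p_k$ is legal. Also $[p_{k+1}]$ meets $Y_{p_k}$. Thus, if $p_k$ is lost, then $p_{k+1}$ is lost with smaller rank. It follows that $p_0$ is safe. As $[p_0]$ meets $[s]$, it remains to lengthen its node.
\end{proof}

Let $T$ be a tree of the form $\bigcup_n\prod_{i<n}\{0,\dots,f(i)\}$. A \emph{strong subtree} $S$ with levels $n_0<n_1<\cdots$ is obtained by choosing one string of length $n_0$ and then, for each chosen $t$ of length $n_i$ and each $a\le f(n_i)$, one extension of $t\cat a$ of length $n_{i+1}$. So the sequences $x\in\prod_i\{0,\dots,f(n_i)\}$ code the branches of $S$, and their initial segments code its elements. Milliken's theorem (\cite{Mi}; see \cite[Chapter 6]{ToR}) says that for any analytic family of strong subtrees of $T$, there is $S$ such that either all or none of the strong subtrees of $S$ belong to the family.

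\begin{lemma}\label{boxes}
If $\Y$ is the class of boxes, then there is a bounded realization at every $s$.
\end{lemma}

\begin{proof}
Let $v_0,v_1,\dots$ enumerate the non-empty elements of $\omega^{<\omega}$. Label $T$ by $e(\varnothing)=s$ and $e(t\cat a)=e(t)\cat v_a$. Choose $f(n)\ge1$ recursively, so large that the following holds.
\begin{quote}
$(\ddagger)$ Let $j\le n$, let $c_{j+1}$ have the $k$-guess $g$, and let $t_\sigma\in T$ $(\sigma\in D_k)$ have length $n$. Let $p$ be the position with guess $g$ and nodes $e(t_\sigma)$. Then for each $\sigma\cat i\in D_{k+1}$ there is $a\le f(n)$ such that $[e(t_\sigma\cat a)]$ is contained in the corresponding factor of $Y_p$.
\end{quote}
For a strong subtree $S$, let $e_S(x)\in\omega^\omega$ be the union of the labels along the branch coded by $x$. Call $S$ \emph{good} if there are $q$ and a continuous $w:K\to\omega^\omega$ such that $w(x)$ witnesses $\pi(e_S(x))\preceq q$ for all $x\in K$. This is an analytic property.

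Every $S$ has a good strong subtree. Indeed, tameness gives $q$ and continuous witnesses on a perfect set $Q\subseteq K$. For the strings $\nu$ of length $j$ in the tree of $K$, choose recursively strings $t_\nu$ of a common length $m_j$ in the tree of $Q$, with $t_\nu\cat\varepsilon\subseteq t_{\nu\cat\varepsilon}$. To do so, extend to a splitting string of $Q$ for the one $\nu$ that splits, and extend the others to the same length. The others then continue with $0$, because $Q\subseteq K$. The elements of $S$ coded by the $t_\nu$ can be completed to a strong subtree $S'$ whose $j$-th level lies in the $m_j$-th level of $S$. For $x\in K$ we have $e_{S'}(x)=e_S(\bigcup_jt_{x\res j})$, so $S'$ is good.

By Milliken's theorem, fix $S$ all of whose strong subtrees are good. We shall define numbers $a(c_{j+1},\tau)$. Put $a_r(j)=a(c_{j+1},\tau)$ if $r$ meets $c_{j+1}$ at $\tau$, and $a_r(j)=0$ if $r$ does not meet $c_{j+1}$. For $x\in2^\omega$ define
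\[h_r(x)(2j)=x(j),\qquad h_r(x)(2j+1)=x(j)\,a_r(j).\]
The sequence $h_r(\rho(c))$ involves only the numbers attached to $c$ and its ancestors. It is therefore the same for all $r$ that meet $c$ at a given $\sigma$. Denote it by $x^c_\sigma$, and put $y^c_\sigma=e_S(x^c_\sigma)$.

Suppose $c'=c_{j+1}$ is a child of $c$ and the numbers for earlier cells are defined. Let $t_\sigma$ be the element of $S$ coded by $(x^c_\sigma\res2j)\cat1$. Let $p(c')$ have the guess of $c'$ and nodes $e(t_\sigma)$, and choose the $a(c',\sigma\cat i)$ by $(\ddagger)$. This puts $(y^{c'}_\tau)_\tau$ in $Y_{c'}=Y_{p(c')}$. The same choice made earlier for $c$ gives $[p(c')]\subseteq Y_c$; if $c$ is the root, this holds because all labels extend $s$. So we have a realization.

Fix $r$. The strings $x$ of even length in which $x(2j+1)$ is $a_r(j)$ if $x(2j)=1$, and is $0$ otherwise, code a strong subtree $S_r$ of $S$. We have $e_{S_r}=e_S\circ h_r$ on $K$. Take $q_r$ and $w$ showing that $S_r$ is good, and put $w_r(c)=w(\rho(c))$. Then (iii) holds, and (iv) holds because $\rho(c')\to\rho(c)$ along the children $c'$ of $c$.
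\end{proof}

\begin{lemma}\label{wide}
Let $\Y$ be the class of wide sets. If the $0$-position with node $s$ is safe for the class of boxes, then there is a bounded realization at $s$.
\end{lemma}

\begin{proof}
In this proof, ``safe'' means safe for boxes. Let $N_j$ be the largest length of a tag of $c_0,\dots,c_j$. At stage $j$ we shall have safe $j$-positions $p^r_j$ depending only on $r\res N_j$, with $p^r_{j+1}$ following $p^r_j$. For $c\in\{c_0,\dots,c_j\}$ we shall also have the set $Y_c$ and a non-empty relatively open set $O_c\subseteq Y_c$, which shrinks as the construction proceeds. We maintain the following condition:
\begin{quote}
if $r$ meets $c$ at $\sigma$, then the $\sigma$-th coordinate of every tuple in $O_c$ extends the node of $p^r_j$ with index $\rho(c)\res j$.
\end{quote}
This makes sense because $2^j\subseteq D_j$. Start with the given position and $O_{c_0}=Y_{c_0}=[s]$.

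Let $c'=c_{j+1}$ be a child of $c$. Choose a tuple $(z_\sigma)\in O_c$. Let $p(c')$ have the guess of $c'$ and nodes $z_\sigma\res n$, where $n$ exceeds the lengths of all nodes of all $p^r_j$. Put $O_{c'}=Y_{c'}=Y_{p(c')}$. As $\rho(c')\res j=\rho(c)\res j$, the condition for $j$ also holds for $c'$.

Now treat the finitely many values of $r\res N_{j+1}$ one after another. Consider each $d\in\{c_0,\dots,c_{j+1}\}$ that $r$ meets, say at $\tau$. By wideness, shrink $O_d$ so that its $\tau$-th projection is a dense subset of some $[v_d]$. Then $v_d$ extends the node of $p^r_j$ with index $\rho(d)\res j$. The indices $\rho(d)\res(j+1)$ are distinct. So $(\dagger)$ gives a safe $p^r_{j+1}$ following $p^r_j$ whose node $v'_d$ with index $\rho(d)\res(j+1)$ extends $v_d$. Replace $O_d$ by the set of its tuples whose $\tau$-th coordinate extends $v'_d$. This set is non-empty by density.

Every tag is extended by some $r$, and nodes at stage $j$ have length at least $j$. So the sets $O_c$ shrink to a single tuple $(y^c_\sigma)$, which belongs to the closed set $Y_c$. This defines a realization. Let $q_r$ be the limit of the guessed bounds in the $p^r_j$, and let $w_r(c)$ be the limit of the guessed witnesses along $\rho(c)$. Legality gives (iii). If $c_{j+1}$ is a child of $c$, then $w_r(c_{j+1})\res j=w_r(c)\res j$, which gives (iv).
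\end{proof}

\begin{proof}[Proof of Theorem~\ref{cert}]
Let $\Sigma$ be the set of positions that are safe for wide sets. Applying Lemmas~\ref{boxes}, \ref{descent}, \ref{wide} and again \ref{descent}, we see that the sets $[p]$, for $0$-positions $p\in\Sigma$, have dense union $U$.

For $p\in\Sigma$, let $F_p$ be the closed set of tuples in $[p]^+$ that lie in no $[p']$ with $p'\in\Sigma$ following $p$. By $(\dagger)$, $F_p$ contains no wide set. Repeatedly remove from $F_p$ a non-empty relatively open piece with a nowhere dense projection, taking intersections at limit stages. This exhausts $F_p$ in countably many steps. So there is a meager set that contains some coordinate of every tuple in $F_p$. Let $G\subseteq U$ be a dense $G_\delta$ set disjoint from these countably many meager sets.
\end{proof}

\subsection{Generic reals}

Below, a \emph{model} is a countable transitive model of a sufficiently large finite part of ZFC. Let $a$ be a real coding $E$.

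\begin{lemma}\label{generic}
Let $\mathfrak M$ be a model containing $a$ in which $\preceq$ is a tame quasi-order. Suppose $|X|<\addN$ and each $x\in X\subseteq\omega^\omega$ lies in a set-generic extension of $\mathfrak M$. Then $X$ is a countable union of bounded sets.
\end{lemma}

\begin{proof}
Each generic extension of $\mathfrak M$ is contained in an extension by a collapse $\lambda^{<\omega}$. As $\mathfrak M$ is countable, we may assume that there are a single $\lambda$ and a single name $\dot x$ such that each $x\in X$ equals $\dot x[z_x]$ for some $\mathfrak M$-generic $z_x\in\lambda^\omega$. Passing to a dense subset isomorphic to $\lambda^{<\omega}$, we may assume that conditions of length $n$ decide $\dot x\res n$. Then $\dot x$ defines a continuous map $\pi:\lambda^\omega\to\omega^\omega$.

Since $|X|<\mathrm{cov}(\mathcal M)$, some $g\in\lambda^\omega$ is generic over every $\mathfrak M[z_x]$. In $\mathfrak M[g]$ we can identify $\lambda$ with $\omega$, and $\preceq$ is still a tame quasi-order by Shoenfield's theorem. So $\mathfrak M[g]$ contains a certificate $(G,\Sigma)$ for $\pi$. By $\Sigma^1_1$ absoluteness it is a certificate in $V$. By the product lemma each $z_x$ is generic over $\mathfrak M[g]$, so $z_x\in G$. Now apply Lemma~\ref{cover}.
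\end{proof}

\begin{theorem}\label{orders}
Let $\preceq$ be an analytic quasi-order on $\omega^\omega$ in which all sets of size at most $\aleph_1$ are bounded, and let $|X|<\addN$. Then $X$ is bounded in each of the following cases:
\begin{enumerate}[(a)]
\item some proper forcing adds an upper bound for $X$;
\item $V$ is a proper forcing extension of a model of $\mathrm{CH}$;
\item $V$ is a set-generic extension of $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
The order is tame. Let $V_\theta$ reflect enough of $V$.

(a) Take a countable $N\prec V_\theta$ containing $a$, the forcing, and a condition and a name $\dot y$ for the bound. Let $\mathfrak M$ be its transitive collapse. For $x\in X$, consider the statement that $x$ is below the value of the collapse of $\dot y$ under some $\mathfrak M$-generic filter. It is forced by an $N$-generic extension of our condition. It is $\Sigma^1_1$, so it is true in $V$. Choose such a value for each $x$ and apply Lemma~\ref{generic} to these values. The resulting countably many bounds have a common bound.

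(b) Write $V=V'[H]$, where $V'$ satisfies CH, and let $x\in X$. By properness there is a countable $N\prec V'_\theta$ in $V'$, containing the forcing and names for $a$ and $x$, such that $H$ is $N$-generic. The collapse of $N[H]\prec V_\theta$ is a generic extension of the collapse $\mathfrak M_0$ of $N$. It contains $a$ and $x$, and it satisfies that $\preceq$ is a tame quasi-order. By the intermediate model theorem, $x$ lies in a generic extension of $\mathfrak M_0[a]$. By Shoenfield's theorem, $\preceq$ is a tame quasi-order in $\mathfrak M_0[a]$.

The model $\mathfrak M_0$ is hereditarily countable in $V'$, so there are at most $\aleph_1$ possibilities for it. By Lemma~\ref{generic}, $X$ is a union of $\aleph_1$ bounded sets. Hence $X$ is bounded.

(c) The collapse of a countable elementary submodel of $V_\theta$ containing $a$, $x$, the forcing and the generic filter is a generic extension of some $L_\alpha$ with $\alpha<\omega_1$. Argue as in (b) with $\mathfrak M_0=L_\alpha$.
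\end{proof}

\begin{proof}[Proof of Theorem D]
Given sets $A_n$, the family $\{B:\forall n\ B\cap A_n\in\I\}$ is analytic, and so is the quasi-order on it defined by $B\sm C\in\I$. Pull this order back to $\omega^\omega$ along a continuous surjection. An upper bound for a subfamily $\mathcal B$ is exactly a set separating the $A_n$ from $\mathcal B$. As $\bb(\I)>\aleph_1$, Theorem~\ref{orders} applies.
\end{proof}

\section{Questions}\label{secQ}

The assumption on the universe in Theorem D(ii) serves only to make every real generic over one of $\aleph_1$ countable models.

\begin{question}
Does ZFC prove \eqref{dich} for all analytic ideals, or at least for all $F_\sigma$ ideals?
\end{question}

By Theorem D(i), a counterexample would have a gap of size strictly between $\aleph_1$ and $\addN$ that survives every proper forcing.

The proof of Theorem~\ref{nonpath} uses only the consequence $(*)$ of absorption, in which the block is not divided into pieces.

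\begin{question}
Is every fragmented ideal that satisfies $(*)$ for some $m$ and $M$ absorbing?
\end{question}

\end{document}
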